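\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Relations between $\Omega$-integrals from the loop equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borot, Karev and Lewa\'nski obtained three families of vanishing relations for integrals of $\Omega$-classes from three deformations of spectral curves. Two of them rest on the topological recursion for weighted Hurwitz numbers, and the third on a Puiseux analysis of the recursion. We derive all three from one deformation and one estimate on the correlators, using only the loop equations and the known spectral curve of the $\Omega$-classes. The second and third families are obtained in a corrected form.
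\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: vanishing of $\Omega$-integrals}

Chiodo's classes $\Omega^{(r,s)}_{g;a_1,\ldots,a_n}$ \cite{Chi} are the analogues of the Hodge class for $r$-th roots of the $s$-th power of the log-canonical bundle. Their integrals against $\psi$-classes are computed by topological recursion on the curve $x=\ln z-z^r$, $y=z^s$ \cite{LPSZ}. For $r=s$, Johnson, Pandharipande and Tseng \cite{JPT} proved geometrically that some of these integrals vanish. Their result was extended to linear relations in \cite{BDKLM}, and to $r\neq s$ by Borot, Karev and Lewa\'nski \cite{BKL}.

The last two works share a strategy, which we also follow. Replace the monomials $z^r$ and $z^s$ by polynomials. The Taylor coefficients of the correlators are then combinations of $\Omega$-integrals, multiplied by powers of the leading coefficients of these polynomials. If the correlators are regular when a leading coefficient vanishes, every combination carrying a negative power is zero. The difficulty lies in the regularity. In \cite{BKL} it is deduced for two deformations from the theorem of \cite{BDKS}, which identifies the correlators with generating series of weighted Hurwitz numbers. For the third, each ingredient of the recursion is expanded in Puiseux series.

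\subsection{Main results}

Fix integers $1\leq s\leq r$, a genus $g\geq 0$ and a partition $\mu$ of length $n\geq 1$. With the notation of Section~\ref{sec:not}, set for $b_1,\ldots,b_k\in\{1,\ldots,r\}$
\[
I_g(\mu;b_1,\ldots,b_k)=\int_{\MM_{g,n+k}}\frac{\Omega^{(r,s)}_{g;-\overline{\mu},b_1,\ldots,b_k}}{\prod_{i=1}^n\big(1-\frac{\mu_i}{r}\psi_i\big)}.
\]
Given two further partitions $\nu$ and $\tau$, define
\begin{equation}\label{Sigma}
\begin{split}
\Sigma_g(\mu;\nu,\tau)=\sum_{\mathcal{A},\mathcal{B}}\ &\prod_{A\in\mathcal{A}}(-1)^{|A|-1}\,\frac{r}{s}\Big[\frac{s-\nu_A}{s}\Big]_{|A|-1}\ \prod_{B\in\mathcal{B}}(-1)^{|B|-1}\Big[\frac{r+s-\tau_B}{r}\Big]_{|B|-1}\\
&\times I_g\big(\mu;(s-\nu_A)_{A\in\mathcal{A}},(r+s-\tau_B)_{B\in\mathcal{B}}\big).
\end{split}
\end{equation}
Here $\mathcal{A}$ runs over the set partitions of $\{1,\ldots,\ell(\nu)\}$ whose blocks satisfy $\nu_A<s$, and $\mathcal{B}$ over those of $\{1,\ldots,\ell(\tau)\}$ whose blocks satisfy $\tau_B<r+s$. There are two ranges of vanishing:
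\begin{align}
|\mu|+|\nu|&\leq s(\ell(\nu)-1),\label{N1}\\
(2g-2+n)s+|\mu|+|\nu|+|\tau|&\leq r(\ell(\tau)-1).\label{N2}
\end{align}

\begin{main}\label{thA}
Let $s$ divide $r$, and let the parts of $\nu$ be less than $s$. If \eqref{N1} holds, then $\Sigma_g(\mu;\nu,\emptyset)=0$.
\end{main}

\begin{main}\label{thB}
Let $s$ divide $r$, let the parts of $\nu$ be less than $s$, and let those of $\tau$ lie in $\{s,2s,\ldots,r-s\}$. If \eqref{N1} or \eqref{N2} holds, then $\Sigma_g(\mu;\nu,\tau)=0$.
\end{main}

\begin{main}\label{thC}
Let $s<r$, and let the parts of $\tau$ lie in $\{s,s+1,\ldots,r+s-1\}$. If \eqref{N2} holds with $\nu=\emptyset$, then $\Sigma_g(\mu;\emptyset,\tau)=0$.
\end{main}

When $\nu_i+\nu_j\geq s$ and $\tau_i+\tau_j\geq r+s$ for all $i\neq j$, every block is a singleton. Each theorem then says that the single integral $I_g(\mu;s-\nu,r+s-\tau)$ vanishes.

We prove the three theorems together. Two observations shorten the argument.
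\begin{itemize}
\item[(i)] We expand the deformation at infinity in a coordinate which is a fixed function of $x$. The sum \eqref{Sigma} is then the Leibniz rule, and no series has to be inverted (Section~\ref{sec:def}).
\item[(ii)] The correlators stay bounded as long as $\dd x\,\dd y$, measured on a disc of the right size around each cluster of ramification points, does not become small. Checking this takes only leading terms (Section~\ref{sec:reg}). It replaces both the Hurwitz theory and the Puiseux expansions.
\end{itemize}

\subsection{Comments}

The sums in \cite{BKL} run over ordered tuples of partitions. Passing to set partitions multiplies them by $|\mathrm{Aut}(\nu)|\,|\mathrm{Aut}(\tau)|$. With this translation, Theorem~\ref{thA} is \cite[Theorem A]{BKL}, with the hypothesis as it is stated in Section 3.4 there. Theorem~\ref{thB} corresponds to \cite[Theorem 4.4]{BKL}, our $\tau$ being $s$ times theirs, and its case $s=1$ to \cite[Theorem B]{BKL}. Theorem~\ref{thC} corresponds to \cite[Theorem C]{BKL}.

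The last three statements are false as printed in the arXiv version of \cite{BKL}. Ours assert the vanishing of the same Taylor coefficients, with the following corrections. All examples have $g=0$ and $\mu=(1)$.
\begin{itemize}
\item The printed Theorem B allows only $2\leq\tau_B\leq r-1$. For $(r,s)=(4,1)$ and $\tau=(2,2)$ this leaves the single term $I_0(1;3,3)=\frac14$. In \eqref{Sigma} it is cancelled by $-\frac14 I_0(1;1)$. This also shows that the signs, absent from the printed Theorem C, are needed.
\item The printed Theorem C has $(r+s)\ell(\tau)-r$ on the right of \eqref{N2}. For $(r,s)=(2,1)$ and $\tau=(2,2)$ it would force $I_0(1;1,1)=\frac12$ to vanish.
\item The printed Theorem 4.4 has blocks mixing parts of $\nu$ and $\tau$, which Lemma~\ref{lem:coef} rules out. For $(r,s)=(6,3)$, $\nu=(1,1)$ and $\tau=(3,3)$ its sum is a non-zero multiple of $I_0(1;5,5)=\frac16$.
\end{itemize}

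Several of our tools are known. Lemma~\ref{lem:var} is the variational formula of Eynard and Orantin \cite[Theorem 5.1]{EO}. Lemma~\ref{lem:BE} is the recursion of Bouchard and Eynard, who applied it to colliding ramification points \cite[Section 3.5]{BE}. We include short proofs of both. The residues in Lemma~\ref{lem:coef} imitate the flat coordinates of Hurwitz spaces \cite{Dub}. General results on limits of the recursion are found in \cite{BBCKS,ABDKS}, rescaling near a degeneration goes back to \cite{EO,BEO}, and an inductive bound on contours is used for another degeneration in \cite{FCCZ}. Our addition is to combine the Bouchard--Eynard recursion with rescaling, so as to control ramification points that run into the logarithmic singularity at infinity.

\subsection{Notation}\label{sec:not}

A partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ may be empty. It has length $\ell(\lambda)$ and size $|\lambda|$, and $\lambda_A=\sum_{i\in A}\lambda_i$. The tuple $-\overline{\mu}$ consists of the residues of the $-\mu_i$ modulo $r$. We put $[a]_l=a(a+1)\cdots(a+l-1)$. The symbol $\oint$ stands for $\frac{1}{2\pi\mathrm{i}}$ times the integral over a large, positively oriented circle.

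\section{Background on $\Omega$-classes and topological recursion}

\subsection{The $\Omega$-classes}

Let $a_1,\ldots,a_n\in\{0,\ldots,r\}$. Consider the moduli stack of $r$-th roots of $\omega_{\log}^{\otimes s}$ twisted by $-a_i$ at the $i$-th marking. Let $\pi$ be its universal curve, $\mathcal{L}$ the universal root and $\epsilon$ the forgetful map to $\MM_{g,n}$. Then
\[
\Omega^{(r,s)}_{g;a_1,\ldots,a_n}=\epsilon_*\,c(-R^\bullet\pi_*\mathcal{L}).
\]
The types $0$ and $r$ give the same class. The class is zero unless $\sum_i a_i\equiv(2g-2+n)s \bmod r$, and in that case its degree zero part is $r^{2g-1}$ \cite{Chi,LPSZ}. For the one unstable integral occurring in the theorems we use the usual convention: $I_0(\mu_1;b)=1/\mu_1$ if $\mu_1\equiv b\bmod r$, and $I_0(\mu_1;b)=0$ otherwise.

\subsection{Topological recursion and loop equations}

In this article a spectral curve is a pair $(x,y)$ such that $x(z)-\ln z$ and $y(z)$ are polynomials, the zeros of $\dd x$ are simple, and $\dd y$ does not vanish at them. These zeros are the ramification points. Near each of them, $z\mapsto\bar z$ denotes the non-trivial involution preserving $x$.

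Topological recursion \cite{EO} starts from $\omega_{0,1}=y\,\dd x$ and $\omega_{0,2}=\dd z_1\dd z_2/(z_1-z_2)^2$ and produces correlators $\omega_{g,n}$ for $2g-2+n>0$, which we call stable. These are symmetric rational multidifferentials on $\mathbb{P}^1$ with poles only at the ramification points. They depend holomorphically on the curve and are homogeneous of degree $2-2g-n$ in $y$. We write $\omega_g(J)$ for $\omega_{g,|J|}(J)$. The only other property we need is the pair of \emph{loop equations} \cite{BEO,BS}: for all $g\geq0$ and all generic $J$, the functions
\begin{equation}\label{loop}
\mathsf{L}=\frac{\omega_g(z,J)+\omega_g(\bar z,J)}{\dd x(z)},\qquad
\mathsf{Q}=\frac{1}{\dd x(z)^2}\bigg(\omega_{g-1}(z,\bar z,J)+\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=J}}\omega_{g_1}(z,J_1)\,\omega_{g_2}(\bar z,J_2)\bigg)
\end{equation}
are holomorphic at each ramification point. As they are invariant under $z\mapsto\bar z$, they are holomorphic functions of $x(z)$.

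We allow a function $f$, meromorphic near $\infty$, as an argument of a correlator:
\[
\omega_g(J,f)=\oint f(z')\,\omega_g(J,z')\qquad(J\neq\emptyset).
\]
This vanishes if $f=O(1)$ at infinity. For a polynomial $f$ we have $\omega_0(z,f)=\dd f(z)$.

\subsection{$\Omega$-integrals and topological recursion}

Put $C=r^{1+s/r}/s$ and $h(a)=r^{a/r}(a/r)^{\lfloor a/r\rfloor}/\lfloor a/r\rfloor!$.

\begin{theorem}[{\cite[Theorem 4.5]{LPSZ}}]\label{thm:LPSZ}
For $x=\ln z-z^r$ and $y=z^s$, the expansion of a stable correlator $\omega_{g,n}$ at $z_1=\cdots=z_n=0$ is
\[
C^{2g-2+n}\sum_{\mu_1,\ldots,\mu_n\geq1}I_g(\mu;\emptyset)\prod_{i=1}^n h(\mu_i)\,\dd e^{\mu_ix(z_i)}.
\]
\end{theorem}

For our fixed $g$ and $\mu$, set $K=C^{2g-2+n}\prod_i h(\mu_i)\neq0$. On any spectral curve define
\begin{equation}\label{bracket}
\langle F_1,\ldots,F_k\rangle=\Res_{z_1=0}\cdots\Res_{z_n=0}\ \omega_g(z_1,\ldots,z_n,F_1,\ldots,F_k)\prod_{i=1}^n\frac{e^{-\mu_ix(z_i)}}{\mu_i}.
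\end{equation}

\begin{lemma}\label{lem:centre}
On the curve of Theorem~\ref{thm:LPSZ}, for $k\geq1$ and $b_1,\ldots,b_k\in\{1,\ldots,r\}$,
\[
\Big\langle\frac{z^{b_1}}{b_1},\ldots,\frac{z^{b_k}}{b_k}\Big\rangle=K\,I_g(\mu;b_1,\ldots,b_k)\prod_{j=1}^k\frac{r^{(r+s-b_j)/r}}{s}.
\]
\end{lemma}

\begin{proof}
The coefficient of $e^{ax}$ in $z^{r-b}/(1-rz^r)$ is $\Res_{z=0}z^{r-b-a-1}e^{az^r}\dd z$. This equals $a^j/j!$ if $a=jr+r-b$, and is zero otherwise. Hence, in each of the last $k$ variables of $\omega_{g,n+k}$, the terms of Theorem~\ref{thm:LPSZ} with a marking of type $b$ carrying $\psi^l$ add up to
\[
r^{(r-b)/r-l}\ \dd\,\partial_x^l\,\frac{z^{r-b}}{1-rz^r}=\big(\delta_{l,0}\,r^{-b/r}\,b\,z^{-b-1}+O(z^{-r-2})\big)\dd z\qquad(z\to\infty).
\]
Pairing with $z^{b_j}/b_j$ selects $b=b_j$ and $l=0$, and gives $r^{-b_j/r}$. Each of these variables also brings a factor $C$, and the formula follows. In the unstable case $(g,n,k)=(0,1,1)$, both sides equal $\mu_1^{j-1}/j!$ if $\mu_1=b_1+jr$, and vanish otherwise.
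\end{proof}

\subsection{The principle of deformation}

Consider a family of spectral curves depending holomorphically on a parameter $\theta$, with $x-\ln z$ of constant degree and constant leading coefficient. Let $\partial_\theta$ be the derivative at fixed $z_i$, and $D$ the derivative at fixed $x(z_i)$. Thus $D$ is $\partial_\theta$ minus the Lie derivative, in each variable, along $\xi(z)\partial_z$, where $\xi=\partial_\theta x/x'$. This vector field is holomorphic on $\mathbb{P}^1$ away from the ramification points.

\begin{lemma}\label{lem:var}
If $\partial_\theta y\,\dd x-\partial_\theta x\,\dd y=\dd f$ for a polynomial $f$, then $D\omega_g(z,J)=\omega_g(z,J,f)$ for all $g$ and $J$.
\end{lemma}

\begin{proof}
We use induction on $2g+|J|$. For $\omega_{0,1}$ the claim is the hypothesis. Otherwise let $\varepsilon(z)$ be the difference of the two sides. It can have poles only at the ramification points. This includes the case of $\omega_{0,2}$, since $D\omega_{0,2}=-\dd_1\dd_2\frac{\xi(z_1)-\xi(z_2)}{z_1-z_2}$ is regular on the diagonal.

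Apply $D$ to the functions \eqref{loop} for $(g,J)$, which keeps them holomorphic in $x$, and subtract the functions \eqref{loop} for $(g,J\cup\{f\})$. Both $D$ and the insertion of $f$ obey the Leibniz rule, so by induction only the terms containing $\varepsilon$ remain. Therefore
\[
\frac{\varepsilon(z)+\varepsilon(\bar z)}{\dd x}\qquad\text{and}\qquad\frac{y(\bar z)\varepsilon(z)+y(z)\varepsilon(\bar z)}{\dd x}
\]
are holomorphic, and so is $(y(z)-y(\bar z))\varepsilon(z)/\dd x$. Both $y(z)-y(\bar z)$ and $\dd x$ have a simple zero. Thus $\varepsilon$ is a holomorphic form on $\mathbb{P}^1$, and vanishes.
\end{proof}

\section{The deformation}\label{sec:def}

\subsection{Setting}

Take $m=s$ for Theorems~\ref{thA} and~\ref{thB}, and $m=1$ for Theorem~\ref{thC}. Put $d=r/m$ and consider
\begin{equation}\label{family}
\begin{gathered}
x=\ln z-P(Q(z)),\qquad y=Q(z)^{s/m},\\
P(v)=p_0v^d+p_mv^{d-1}+\cdots+p_{r-m}v,\qquad Q(z)=q_0z^m+q_1z^{m-1}+\cdots+q_{m-1}z.
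\end{gathered}
\end{equation}
The zeros of $\dd x$ are the roots of $1-zP'(Q)Q'$. At such a root $zQ'\neq0$, hence $\dd y\neq0$. So \eqref{family} is a spectral curve on the set $\mathcal{U}\subset\CC^{d+m}$ of parameters for which $p_0q_0\neq0$ and these roots are simple. This set is the complement of a hypersurface. It contains the \emph{centre}, where $p_0=q_0=1$ and the other parameters vanish. The centre gives the curve of Theorem~\ref{thm:LPSZ}.

\subsection{The deformation $1$-forms}

In this subsection and the next we keep $p_0=q_0=1$ and stay near the centre. The form $\partial_\theta y\,\dd x-\partial_\theta x\,\dd y$ equals $\dd e_i$ for $\theta=q_i$, and $\dd f_j$ for $\theta=p_j$, where
\[
e_i=\frac{z^{s-i}}{s-i},\qquad f_j=\frac{s}{r+s-j}\,Q^{(r+s-j)/m}.
\]
The $e_i$ occur only when $m=s$. We use $f_j$ for all multiples $j$ of $m$ with $s\leq j<r+s$, although there is no parameter $p_j$ for $j\geq r$. All these polynomials have degree at most $r$.

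Let $w=z+O(1)$ be the coordinate near $\infty$ defined by
\[
\ln w-w^r=x(z).
\]
It exists by the implicit function theorem, applied to $w/z$ as a function of $1/z$. By construction $Dw=0$, and $w=z$ at the centre.

\begin{lemma}\label{lem:coef}
At infinity, $e_i=\sum_{b=1}^r\alpha_{i,b}\,w^b/b+O(1)$ and $f_j=\sum_{b=1}^r\beta_{j,b}\,w^b/b+O(1)$, where
\[
\alpha_{i,b}=\oint\Big(1+\sum_{l>0}q_lz^{-l}\Big)^{-b/s}z^{s-i-b-1}\dd z,\qquad
\beta_{j,b}=s\oint\Big(1+\sum_{l>0}p_l\zeta^{-l}\Big)^{-b/r}\zeta^{r+s-j-b-1}\dd\zeta.
\]
In particular, $\alpha_{i,b}$ depends only on $Q$, and $\beta_{j,b}$ only on $P$.
\end{lemma}

\begin{proof}
The coefficient of $w^b/b$ in a polynomial $f$ is $\oint w^{-b}\dd f$. We have $w^r=P(Q)+\ln(w/z)=P(Q)+O(1/z)$, so for $\deg f\leq r$ we may replace $w^{-b}$ by $P(Q)^{-b/r}$. For $f_j$, change the variable to $\zeta=Q^{1/m}$. For $e_i$, use $P(Q)^{-b/r}=Q^{-b/s}(1+O(z^{-s}))$, where the error term leaves no residue.
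\end{proof}

\subsection{The Taylor coefficients}

Let $\nu$ and $\tau$ be as in one of the three theorems, and not both empty. Let $\tau_1,\ldots,\tau_k$ be the parts of $\tau$ which are at least $r$. Thus $k=0$ except possibly in Theorem~\ref{thC}. Define a holomorphic function on $\mathcal{U}$ and a differential operator by
\[
G=\langle f_{\tau_1},\ldots,f_{\tau_k}\rangle,\qquad\nabla=\prod_{i=1}^{\ell(\nu)}\frac{\partial}{\partial q_{\nu_i}}\prod_{j=k+1}^{\ell(\tau)}\frac{\partial}{\partial p_{\tau_j}}.
\]

\begin{proposition}\label{prop:taylor}
At the centre, $\nabla G=K\,r^{(|\nu|+|\tau|)/r}\,\Sigma_g(\mu;\nu,\tau)$.
\end{proposition}

\begin{proof}
Put $H(\mathbf{b})=\langle w^{b_1}/b_1,w^{b_2}/b_2,\ldots\rangle$ for a tuple $\mathbf{b}$. The Lie derivative of a holomorphic $1$-form in one variable is exact, so $\partial_\theta$ may be replaced by $D$ under the contour integrals in \eqref{bracket}. As $D$ annihilates $x$ and $w$, Lemmas~\ref{lem:var} and~\ref{lem:coef} give
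\[
\frac{\partial H(\mathbf{b})}{\partial q_i}=\sum_{b}\alpha_{i,b}H(\mathbf{b},b),\qquad
\frac{\partial H(\mathbf{b})}{\partial p_j}=\sum_{b}\beta_{j,b}H(\mathbf{b},b),\qquad
G=\sum_{b_1,\ldots,b_k}H(b_1,\ldots,b_k)\prod_{j=1}^k\beta_{\tau_j,b_j}.
\]
Apply the factors of $\nabla$ one at a time. Each either acts on $H$, and opens a new block with a new factor $\alpha$ or $\beta$, or acts on an existing factor and joins its block. By Lemma~\ref{lem:coef}, no block mixes $\nu$ and $\tau$. We obtain exactly once each pair of set partitions $(\mathcal{A},\mathcal{B})$ in which $1,\ldots,k$ lie in distinct blocks of $\mathcal{B}$. Differentiating under the integrals of Lemma~\ref{lem:coef}, we find that at the centre blocks $A$ and $B$ contribute
\[
(-1)^{|A|-1}\Big[\frac{b}{s}\Big]_{|A|-1}\delta_{b,\,s-\nu_A}\qquad\text{and}\qquad s\,(-1)^{|B|-1}\Big[\frac{b}{r}\Big]_{|B|-1}\delta_{b,\,r+s-\tau_B}.
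\]
Since $b\geq1$, this forces $\nu_A<s$ and $\tau_B<r+s$. The latter inequality already separates $1,\ldots,k$. Finally, Lemma~\ref{lem:centre} evaluates $H$ at the centre. It supplies a factor $\frac{r}{s}r^{\nu_A/r}$ for each $A$ and $\frac1s r^{\tau_B/r}$ for each $B$.
\end{proof}

\subsection{Regularity and vanishing}

We now let $p_0$ and $q_0$ vary. The next statement is proved in Section~\ref{sec:reg}.

\begin{proposition}\label{prop:reg}
The function $G$ extends holomorphically to $\{q_0\neq0\}$ if $d\geq2$, and to $\{p_0\neq0\}$ if $m\geq2$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thA}, \ref{thB} and~\ref{thC}]
The substitution $q_i\mapsto\gamma^{m-i}q_i$ amounts to replacing $z$ by $\gamma z$ and subtracting $\ln\gamma$ from $x$. It multiplies $G$ by $\gamma^{|\mu|}$. The substitution $q_i\mapsto\gamma^{-m}q_i$, $p_j\mapsto\gamma^{r-j}p_j$ fixes $x$, and multiplies $y$ by $\gamma^{-s}$ and $f_j$ by $\gamma^{j-r-s}$. It therefore multiplies $G$ by $\gamma^{(2g-2+n)s+\sum_{j\leq k}(\tau_j-r)}$. By these two homogeneities and Proposition~\ref{prop:taylor}, for $p_0,q_0>0$ and all other parameters zero,
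\[
\nabla G=K\,r^{(|\nu|+|\tau|)/r}\,\Sigma_g(\mu;\nu,\tau)\;p_0^{M}q_0^{M'},
\]
where
\[
M=\frac{(2g-2+n)s+|\mu|+|\nu|+|\tau|}{r}-\ell(\tau),\qquad M'=\frac{|\mu|+|\nu|}{m}-\ell(\nu).
\]
Under \eqref{N1}, $\nu$ is non-empty, so $m=s\geq2$ and $M'<0$. Under \eqref{N2}, $\tau$ is non-empty, so $d\geq2$, and $M<0$. By Proposition~\ref{prop:reg}, $\nabla G$ stays bounded as $q_0\to0$ in the first case, and as $p_0\to0$ in the second. Hence $\Sigma_g(\mu;\nu,\tau)=0$.
\end{proof}

\section{Proof of regularity}\label{sec:reg}

\subsection{The recursion near a cluster}

Take a spectral curve and an open set $U\subset\CC^*$ on which a branch of $x$ is a proper map of degree $N$ onto a disc $\Delta$. Assume that $y$ is injective on each fibre. Write $z=z_1,z_2,\ldots,z_N$ for the fibre through $z\in U$, and let the points of $J$ lie outside $U$. For $T\subseteq\{1,\ldots,N\}$ put
\[
E_T=\frac{1}{\prod_{t\in T}\dd x(z_t)}\sum\prod_i\omega_{g_i}\big((z_t)_{t\in T_i},J_i\big).
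\]
The sum runs over set partitions $\{T_i\}$ of $T$, decompositions $J=\bigsqcup_iJ_i$, and genera with $\sum_i(g_i+|T_i|-1)=g$, such that no factor is $\omega_{0,1}$.

\begin{lemma}\label{lem:BE}
If $\omega_g(z,J)$ is stable, then $\omega_g(z,J)+\Theta(z)$ is holomorphic on $U$, where
\begin{equation}\label{Theta}
\Theta(z)=\sum_{\emptyset\neq T\subseteq\{2,\ldots,N\}}\frac{E_{\{1\}\cup T}\ \dd x(z)}{\prod_{t\in T}\big(y(z_t)-y(z)\big)}.
\end{equation}
Every correlator $\omega_{g',n'}$ occurring in $\Theta$ has $2g'+n'<2g+1+|J|$.
\end{lemma}

\begin{proof}
Consider the polynomial $\mathcal{E}(Y)=\sum_TE_T\prod_{t\notin T}(y(z_t)-Y)$. This is $E_{\{1,\ldots,N\}}$ with the factors $\omega_{0,1}$ allowed and replaced by $(y-Y)\dd x$. It is symmetric in the $z_t$, so its coefficients are meromorphic functions of $x\in\Delta$. We claim that they are holomorphic.

Near a point of $\Delta$, the fibre consists of unramified points and of pairs $(z',\bar z')$ near distinct ramification points. Let these points and pairs move independently. A pole of $\mathcal{E}$ can then occur only along a hyperplane on which one pair reaches its ramification point. Collect the terms of $\mathcal{E}$ according to their factors not involving this pair. The coefficient of each such product is a function $\mathsf{Q}$ of \eqref{loop} with $y$ replaced by $y-Y$, in which some of the other $z_t$ are among the extra arguments. It differs from $\mathsf{Q}-Y\mathsf{L}$ by a constant, so it has no pole along the hyperplane. This proves the claim.

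Now set $Y=y(z)$, which kills the terms with $1\notin T$. We get
\[
\omega_g(z,J)+\Theta(z)=\mathcal{E}(y(z))\,\frac{\dd x(z)}{\prod_{t\geq2}\big(y(z_t)-y(z)\big)}.
\]
The denominator vanishes only at the ramification points, and to first order, so the right-hand side is holomorphic.

For the last assertion, the factors in a term of $E_{\{1\}\cup T}$ satisfy $\sum_i(2g_i-2+2|T_i|+|J_i|)=2g+|J|$, and each summand is positive. Either there are several factors, or the only one has $|T_i|\geq2$. In both cases $2g_i+|T_i|+|J_i|\leq2g+|J|$.
\end{proof}

\subsection{A bound on the correlators}

Consider a sequence of spectral curves. We suppress its index, and we freely discard finitely many terms.

\begin{definition}
A \emph{window} is a sequence of discs $\{z=c+\rho u:|u|<1\}\subset\CC^*$ on which
\[
\dd x=\lambda\,\dd\hat x(u),\qquad y=\lambda'\,\hat y(u)+\varphi(x).
\]
The constants $c,\rho,\lambda,\lambda'$ and the holomorphic functions $\hat x,\hat y,\varphi$ may all vary along the sequence. We require that $\hat x$ and $\hat y$ converge uniformly to functions $\hat x_\infty$ and $\hat y_\infty$, that $u=0$ is the only zero of $\hat x_\infty'$, and that $\hat y_\infty'(0)\neq0$. The \emph{weight} of the window is $\Lambda=\lambda\lambda'$. Its \emph{degree} $N$ is the local degree of $\hat x_\infty$ at $0$. By Hurwitz's theorem, $N-1$ ramification points tend to $u=0$. We say that the window \emph{captures} them.
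\end{definition}

\begin{lemma}\label{lem:bound}
Suppose that all ramification points are captured by finitely many windows, which are disjoint from each other and from a fixed disc $|z|<\rho_0$. Let $F_1,\ldots,F_k$ be sequences of polynomials. Suppose that in each window
\begin{equation}\label{hyp}
1/\Lambda=O(1),\qquad\dd F_j/\dd u=O(|\Lambda|^{1/N}).
\end{equation}
Then every stable $\omega_g(z_1,\ldots,z_n,F_1,\ldots,F_k)$ with $n\geq1$ is bounded along the sequence, uniformly for $|z_i|=\rho_0/2$.
\end{lemma}

\begin{proof}
Give the fixed disc the coordinate $u=z/\rho_0$, and measure all differentials in the coordinates $u$. If $z$ and $z'$ lie in different discs and $|u|,|u'|\leq\frac12$, then $|z-z'|\geq\frac12(|\rho|+|\rho'|)$. Hence the kernels
\begin{equation}\label{kernels}
\frac{\dd z}{z-z'}\qquad\text{and}\qquad\omega_{0,2}(z,z')
\end{equation}
are bounded. They are also bounded within one disc when $u-u'$ stays away from zero.

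We prove a stronger claim: for each $\delta\in(0,\frac12)$, a stable $\omega_g(z_0,J)$ is uniformly bounded when $z_0$ lies in one of the annuli $\delta\leq|u|\leq\frac12$ and each element of $J$ is either a point of these annuli or one of the $F_j$. We use induction on $2g+|J|$.

In each window choose $\delta'<\delta$ so that, on a neighbourhood of $|u|\leq\delta'$, the function $\hat y_\infty$ is injective and $\hat x_\infty$ takes the value $\hat x_\infty(0)$ only at $0$. Fix a sufficiently small disc around $\hat x_\infty(0)$, and let $U$ be its preimage under $\hat x$ in $|u|<\delta'$. Far enough along the sequence, $U$ contains the captured points, $\hat x$ is proper of degree $N$ on $U$, and $\hat y$ is injective on $U$. So Lemma~\ref{lem:BE} applies. A rational form that is regular at $\infty$ is the sum of its principal parts, whence
\[
\omega_g(z_0,J)=-\sum_U\frac{1}{2\pi\mathrm{i}}\int_{z\in\partial U}\frac{\dd z_0}{z_0-z}\,\Theta(z).
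\]

In the coordinate $u$ the contour $\partial U$ converges, and for $z\in\partial U$ the points of the fibre stay away from $0$ and from each other. Along a fibre, $\varphi(x)$ cancels from $y(z_t)-y(z)$. The term $T$ of \eqref{Theta} is therefore $O(|\Lambda|^{-|T|})$ times a sum of products of at most $N$ correlators. The stable ones are bounded by induction, applied with a smaller $\delta$. The others are either bounded kernels \eqref{kernels}, or of the form $\omega_0(z_t,F_j)=\dd F_j(z_t)=O(|\Lambda|^{1/N})$. As $|T|\geq1$ and $1/\Lambda=O(1)$, the form $\Theta$ is bounded on $\partial U$. The claim follows.
\end{proof}

\subsection{The ramification points}

We can now prove Proposition~\ref{prop:reg}. If $2g-2+n+k\leq0$, then \eqref{bracket} shows directly that $G$ is a polynomial in the parameters. Otherwise, we show that $G$ is bounded along every sequence in $\mathcal{U}$ whose limit is of one of three types:
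\[
\text{(a)}\ \ p_0q_0\neq0;\qquad\text{(b)}\ \ d\geq2,\ p_0=0,\ p_mq_0\neq0;\qquad\text{(c)}\ \ m\geq2,\ q_0=0,\ p_0q_1\neq0.
\]
This suffices. Riemann's theorem then extends $G$ across all such points, and Hartogs' theorem extends it across the remaining loci $p_0=p_m=0$ and $q_0=q_1=0$, which have codimension two.

The residues in \eqref{bracket} are integrals over $|z_i|=\rho_0/2$. So we only have to exhibit windows satisfying the hypotheses of Lemma~\ref{lem:bound}, with $F_j=f_{\tau_j}$. Each window will be a small disc of fixed radius in a suitable affine coordinate. In the limits below, the parameters stand for their limiting values.

\subsubsection{Points with a finite limit}
The roots of the limiting polynomial $1-zP'(Q)Q'$ are non-zero, and the limit of $\dd y$ does not vanish at them. Whatever their multiplicities, small fixed discs around them are windows of weight $1$, and \eqref{hyp} holds there. This settles case (a). In case (b) the degree of the polynomial drops by $m$, and in case (c) by $d$. It remains to capture that many ramification points tending to infinity.

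\subsubsection{Escaping points in case (b)}
Choose $R$ with $R^m=1/p_0$, and put $z=Rt$ and $v=q_0t^m$. Locally uniformly in $t\in\CC^*$,
\[
R^{m-r}\dd x\longrightarrow-\dd\big(v^d+p_mv^{d-1}\big),\qquad R^{-s}y\longrightarrow v^{s/m}.
\]
The first limit has simple zeros at the $m$ points where $v=-(d-1)p_m/d$, and the second has non-zero derivative there. This gives $m$ windows of degree $2$ and weight $R^{r-m+s}\to\infty$. If $k>0$, then $m=1$ and $s<r$, and the $F_j$ have degree at most $s$. So $\dd F_j/\dd u=O(R^s)$, and \eqref{hyp} holds because $2s\leq r-1+s$.

\subsubsection{Escaping points in case (c)}
Here $m=s$, $y=Q$ and $k=0$. Put $R=1/q_0$ and $z=Rt$, so that
\[
R^{1-s}Q\longrightarrow\hat Q(t)=t^{s-1}(t+q_1).
\]

First, $Q$ has a root $z_*$ with $z_*/R\to-q_1$, and $z_*Q'(z_*)$ is of exact order $R^{s-1}$. In the affine coordinate $v=Q'(z_*)(z-z_*)$ we have, locally uniformly on $\CC$,
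\[
y\longrightarrow v,\qquad\dd x\longrightarrow-\dd P(v).
\]
Small discs around the zeros of $P'$ are thus windows of weight $1$. Together they capture $d-1$ points.

Second, $\hat Q$ has a simple critical point $t_*=-(s-1)q_1/s$, and $\hat Q(t_*)\neq0$. Near $t_*$, let $\varphi$ be the solution close to $Q$ of
\[
P(\varphi)=P(Q)-\ln t=\ln R-x.
\]
It is a holomorphic function of $x$. Indeed, $R^{d(1-s)}P(R^{s-1}v)\to p_0v^d$, so $P$ is invertible on $R^{s-1}$ times a fixed disc around $\hat Q(t_*)$. Linearising gives $y-\varphi=(1+o(1))\ln t/P'(Q)$. Hence, uniformly near $t_*$,
\[
R^{d(1-s)}\dd x\longrightarrow-p_0\,\dd\big(\hat Q^d\big),\qquad R^{(d-1)(s-1)}(y-\varphi)\longrightarrow\frac{\ln t}{d\,p_0\,\hat Q^{d-1}}.
\]
The first limit has a simple zero at $t_*$. The second has non-zero derivative there, because $\hat Q'(t_*)=0$. This gives a window of weight $R^{s-1}\to\infty$, which captures the last point.

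\medskip

It remains to see that the windows are disjoint. In the coordinate $t$, the fixed discs shrink to $0$, and the discs near $z_*$ shrink to $-q_1$. The other windows are small discs around points distinct from these and from each other. Lemma~\ref{lem:bound} therefore applies in all three cases, and Proposition~\ref{prop:reg} is proved. \qed

\end{document}
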